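\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Schmidt-number quasiprobabilities of dephased squeezed light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dephased two-mode squeezed vacuum is expanded, without truncation, in pure states of bounded Schmidt rank.
For product states, the quasiprobability of minimal negativity is given in closed form.
For higher ranks, we show that any Gaussian phase diffusion of variance $\sigma^2>0$ makes all negativities vanish at a finite rank, which does not depend on the squeezing.
For small $\sigma$, this Schmidt number lies between $(2\ln2-o(1))/\sigma^2$ and $2/\sigma^2+8$.
If a fixed relative error is allowed, the threshold is sharp, with constant $2\ln2$.
We also determine which smooth phase distributions leave the Schmidt number infinite.
\end{abstract}

\maketitle

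\section{Introduction}\label{Sec:Intro}
Many quantum protocols depend on the presence of entanglement and on its dimensionality~\cite{Horodecki}.
The latter is measured by the Schmidt number (SN)~\cite{Terhal,Shirokov}.
The standard continuous-variable resource, the two-mode squeezed vacuum, has an infinite SN.
In practice this state suffers from phase noise, and one would like to know how much of its entanglement survives.

Entangled states can be written as signed mixtures of product states~\cite{STV,SV09,SW18}.
Sperling and Vogel computed such entanglement quasiprobabilities for the dephased squeezed vacuum by solving its separability eigenvalue equations~\cite{SV12}.
Their distributions describe two-qubit and two-qutrit truncations of the state.
They also proposed to identify the SN through quasiprobabilities of higher Schmidt rank.
The least possible negativity of such expansions is known for pure states~\cite{VidalTarrach,Johnston}, and for product-state expansions also in infinite dimensions~\cite{Lami}.

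For the SN of the dephased state, the results known to us are lower bounds obtained from witnesses~\cite{SV11,Shahandeh}.
Recent phase-space and fidelity criteria for continuous variables also provide lower bounds~\cite{Liu,Mishra}.
Such tests cannot show that the SN is finite.
Moreover, the bound given by the partial transpose~\cite{Eltschka} grows at most like $1/\sigma$, where $\sigma^2$ is the phase variance.

Here we treat the untruncated state and all Schmidt ranks.
Our main result is that a non-negative quasiprobability of finite rank exists for every $\sigma>0$, and that the least such rank is of order $1/\sigma^2$ for any nonzero squeezing.
We construct this distribution and prove a lower bound that matches it up to a constant factor.
For reproducing the state with a fixed relative error, we also obtain the exact constant.

The states are introduced in Sec.~\ref{Sec:Setup}.
Section~\ref{Sec:QP} defines the quasiprobabilities and settles the case of product states.
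Arbitrary phase noise is treated in Sec.~\ref{Sec:General}.
The results for Gaussian diffusion are stated and proved in Sec.~\ref{Sec:Gauss}.
Section~\ref{Sec:Summary} contains a summary.

\section{Physical situation}\label{Sec:Setup}
A parametric amplifier emits the state $\sum_{n\geq0}c_n|n,n\rangle$, with $c_n=\sqrt{1-\zeta^2}\,\zeta^n$ and $0<\zeta<1$.
One mode then acquires a random phase $\varphi$, with a probability measure $\mu$ on the circle.
The output is
\begin{align}\label{Eq:State}
	\rho=\sum_{m,n\geq0}c_mc_n\,t_{m-n}|m,m\rangle\langle n,n|,
\end{align}
where $t_j=\int e^{ij\varphi}d\mu(\varphi)$.

On the unit circle we write $z=e^{i\varphi}$ and $\langle h\rangle=\int_{-\pi}^{\pi}h\,d\varphi/2\pi$.
If $d\mu=w\,d\varphi/2\pi$, we call $w$ the phase density and denote the operator~(\ref{Eq:State}) by $\rho[w]$.
The map $w\mapsto\rho[w]$ is linear and positive, and ${\rm Tr}\,\rho[w]=\langle w\rangle$.
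Gaussian diffusion corresponds to
\begin{align}\label{Eq:Theta}
	w(z)=\sum_{j\in\mathbb Z}e^{-\sigma^2j^2/2}z^j,
\end{align}
and yields the state $\varrho_\sigma$ of Ref.~\cite{SV12}.

\section{Determination of optimal quasiprobabilities}\label{Sec:QP}
\subsection{Quasiprobabilities of rank $k$}
A quasiprobability of rank $k$ is a signed measure $P_k$ on pure states of Schmidt rank at most $k$, such that
\begin{align}
	\rho=\int dP_k(\psi)\,|\psi\rangle\langle\psi|.
\end{align}
Let $\mathcal S_k$ be the trace-norm closed convex cone generated by these pure states.
Its elements are the operators that admit a non-negative $P_k$, and the SN of $\rho$ is the least $k$ with $\rho\in\mathcal S_k$~\cite{Shirokov}.
We denote this number by $K$.
The least total negative weight,
\begin{align}
	\mathcal N_k=\inf\{{\rm Tr}\,\tau:\ \tau\in\mathcal S_k,\ \rho+\tau\in\mathcal S_k\},
\end{align}
is the standard robustness~\cite{VidalTarrach,Johnston}.
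It vanishes if and only if $k\geq K$.

We also use a version of the SN that tolerates errors.
For $\lambda\geq1$, let $K_\lambda$ be the least $k$ for which some $\tilde\rho\in\mathcal S_k$ obeys
\begin{align}\label{Eq:Relative}
	\rho\leq\tilde\rho\leq\lambda\rho.
\end{align}
After normalization, $\tilde\rho$ reproduces the probability of every event, however rare, within a factor $\lambda$.
Clearly $K_\lambda\leq K_1=K$.
For fixed $k$, the optimal $\lambda$ is Regula's projective robustness~\cite{Regula}.

\subsection{Optimal entanglement quasiprobability}
The case $k=1$ is elementary.
It combines the two-qubit structure found in Ref.~\cite{SV12} with the witness known from the generalized robustness of maximally correlated states~\cite{Zhu,Lami}.

Consider a positive operator $\rho=\sum\rho_{m,n}|m,m\rangle\langle n,n|$ with summable coefficients $\rho_{m,n}\geq0$.
For $m<n$, put $|a^{mn}_l\rangle=(|m\rangle+i^l|n\rangle)/\sqrt2$.
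Then
\begin{align}\label{Eq:P1}
	\rho={}&\sum_n\rho_{n,n}|n,n\rangle\langle n,n|\\
	\nonumber&+\sum_{m<n}\rho_{m,n}\sum_{l=0}^3(-1)^l|a^{mn}_l,a^{mn}_l\rangle\langle a^{mn}_l,a^{mn}_l|,
\end{align}
because the sum over $l$ equals $|m,m\rangle\langle n,n|+{\rm h.c.}$
The negative weight of this expansion is $\sum_{m\neq n}\rho_{m,n}$.

No expansion does better.
The vector $|\Phi\rangle=\sum_{n<N}|n,n\rangle$ satisfies $|\langle\Phi|a,b\rangle|\leq1$ for all normalized product vectors.
Hence $\tau,\rho+\tau\in\mathcal S_1$ implies
\begin{align}
	\sum_{m,n<N}\rho_{m,n}\leq\langle\Phi|\rho+\tau|\Phi\rangle\leq{\rm Tr}\,\rho+{\rm Tr}\,\tau.
\end{align}
Letting $N\to\infty$ shows that Eq.~(\ref{Eq:P1}) is optimal.
For the full state $\varrho_\sigma$ we obtain
\begin{align}\label{Eq:N1}
	\mathcal N_1=2\sum_{j\geq1}\zeta^je^{-\sigma^2j^2/2}.
\end{align}

\section{Solution for arbitrary phase noise}\label{Sec:General}
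\subsection{General solution}
A Laurent polynomial $f=\sum_lf_lz^l$ is called $k$-sparse if at most $k$ of its coefficients are nonzero.
Their positions are arbitrary.
The following reduction adapts the known relations among factor width~\cite{Boman}, multilevel coherence~\cite{Ringbauer}, and sparse sums of squares~\cite{Gouveia} to phase noise.

First, let $f$ be $k$-sparse.
Since $\langle|f|^2z^{m-n}\rangle=\sum_xf_{x-m}f_{x-n}^\ast$, we have
\begin{align}\label{Eq:Ensemble}
	\rho[|f|^2]&=\sum_{x\in\mathbb Z}|\psi_x\rangle\langle\psi_x|,\\
	\nonumber|\psi_x\rangle&=\sum_{m\geq0}c_mf_{x-m}|m,m\rangle.
\end{align}
Each $|\psi_x\rangle$ has Schmidt rank at most $k$.
Thus a representation $w=\sum_i|f^{(i)}|^2$ by $k$-sparse polynomials gives a non-negative $P_k$.

Conversely, suppose that Eq.~(\ref{Eq:Relative}) holds with $\tilde\rho\in\mathcal S_k$.
Project both modes onto photon numbers below $N$, and apply the filter $\sum_{n<N}c_n^{-1}|n\rangle\langle n|$ to one of them.
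This turns $\tilde\rho$ into a finite mixture of vectors of Schmidt rank at most $k$.
By the upper bound in Eq.~(\ref{Eq:Relative}), each vector has the form $\sum_mv^{(i)}_m|m,m\rangle$.
Hence each $v^{(i)}$ has at most $k$ nonzero entries, and
\begin{align}
	T_N\leq\sum_iv^{(i)}v^{(i)\dagger}\leq\lambda T_N,
\end{align}
where $T_N=(t_{m-n})_{m,n<N}$.
Evaluate these quadratic forms on the vector $(z^m)_{m<N}$.
With $f^{(i)}=N^{-1/2}\sum_mv^{(i)\ast}_mz^m$, we find
\begin{align}\label{Eq:Fejer}
	w_N\leq\sum_i|f^{(i)}|^2\leq\lambda w_N.
\end{align}
Here $w_N=\sum_{|j|<N}(1-|j|/N)t_jz^{-j}$ is the Fej\'er mean of $\mu$.
It converges weakly to $\mu$, and uniformly to $w$ if $w$ is continuous.

Phase shifts act continuously in trace norm, so weak convergence of phase distributions implies trace-norm convergence of the states.
For $\lambda=1$ we therefore arrive at the following criterion.

{\it The state~(\ref{Eq:State}) has $K\leq k$ if and only if $\mu$ is a weak limit of sums of squared moduli of $k$-sparse polynomials.
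In particular, $K$ does not depend on $\zeta$.}

Equation~(\ref{Eq:Ensemble}) arises from the Kraus operators $\sum_mf_{x-m}|m\rangle\langle m|$, whose rank is at most $k$.
Hence the same noise leaves an SN of at most $K$ for {\it every} two-mode input, also in the presence of further local losses or noise.
In the terminology of Ref.~\cite{Chruscinski}, the channel is $K$-partially entanglement breaking.

\subsection{Finite and infinite Schmidt numbers}
We derive two necessary conditions for $K\leq k$.
The Cauchy-Schwarz inequality gives $|f|^2\leq k\langle|f|^2\rangle$ for $k$-sparse $f$.
So $\mu$ must have a density, and
\begin{align}\label{Eq:Peak}
	w\leq k\quad\text{almost everywhere}.
\end{align}

The second condition is a simple form of Tur\'an's lemma~\cite{Nazarov}.
Let $f=\sum_{j=1}^kg_je^{in_j\varphi}$ with distinct integers $n_j$, and let $I=[\varphi_0-\delta,\varphi_0+\delta]$ with $0<\delta\leq\pi$.
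Fix an index $l$.
For each $j\neq l$, apply the operation
\begin{align}
	f(\varphi)\mapsto f(\varphi+h_j)-e^{in_jh_j}f(\varphi),
\end{align}
with $h_j=\delta/(k|n_l-n_j|)$.
Only the $l$th term survives, and its modulus is $|g_l|[2\sin(\delta/2k)]^{k-1}$.
The result is also a combination, with coefficients of modulus one, of $2^{k-1}$ copies of $f$ shifted by less than $\delta$.
Taking the $L^2$ norm on $[\varphi_0-\delta,\varphi_0]$ yields
\begin{align}
	|g_l|^2\,\delta\sin^{2k-2}\frac{\delta}{2k}\leq\int_I|f|^2d\varphi.
\end{align}
We sum over $l$ and over the squares.
Since $I$ is closed, the inequality passes to weak limits, and
\begin{align}\label{Eq:Arc}
	\mu(I)\geq\frac{\delta}{2\pi k}\sin^{2k-2}\frac{\delta}{2k}.
\end{align}

For a sufficient condition, assume $\sum_j|t_j|<\infty$ and $k\geq2$.
Put $\theta_k=\sum_{|j|\geq k}|t_j|$ and $\eta=\max\{0,2\theta_k-\min w\}$.
Then
\begin{align}\label{Eq:Tail}
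	w+\eta=Q+\sum_{j\geq k}|t_j|\,\big|1+e^{i\arg t_j}z^{-j}\big|^2,
\end{align}
where $Q$ is a trigonometric polynomial of degree below $k$.
The last sum is at most $2\theta_k$, so $Q\geq0$.
By the Fej\'er-Riesz theorem, $Q=|f|^2$ for a polynomial $f$ of degree below $k$.
Thus $\rho=\rho[w+\eta]-\eta\rho[1]$ provides an explicit $P_k$, because $\rho[1]$ is separable.
Its negative weight gives
\begin{align}\label{Eq:Nk}
	\mathcal N_k\leq\max\{0,2\theta_k-\min w\}.
\end{align}
If $w$ is strictly positive, this bound vanishes for large $k$.

{\it For an infinitely differentiable phase density, $K$ is finite if and only if $w$ has no zero of infinite order.}

Indeed, a zero of infinite order violates Eq.~(\ref{Eq:Arc}) for every $k$ as $\delta\to0$.
Otherwise $w$ has finitely many zeros, all of even order.
Then $w=|g|^2\tilde w$, with a polynomial $g$ and a smooth $\tilde w>0$.
We apply Eq.~(\ref{Eq:Tail}) to $\tilde w$ with $\eta=0$.
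Multiplication by $g$ increases the sparsity by at most the factor $1+\deg g$.

\subsection{Elementary examples}
\paragraph*{Uniform noise on an interval.}
Let the phase be uniform on $[-\Delta,\Delta]$.
For this model, an SN above two was certified in Ref.~\cite{SV11} for $\Delta$ up to about $102^\circ$.
Equation~(\ref{Eq:Arc}) shows that $K=\infty$ for every $\Delta<\pi$.

\paragraph*{Prescribed Schmidt number.}
Let $w\propto|1+z|^{2j}$.
Equation~(\ref{Eq:Ensemble}) gives $K\leq j+1$.
At $\varphi_0=\pi$ we have $\mu(I)=O(\delta^{2j+1})$, so Eq.~(\ref{Eq:Arc}) gives $K=j+1$.

\paragraph*{Strong Gaussian diffusion.}
The state $\varrho_\sigma$ is entangled by Eq.~(\ref{Eq:N1}).
Its density can be written as
\begin{align}
	w=2-w(1)+\sum_{j\geq1}e^{-\sigma^2j^2/2}|1+z^j|^2.
\end{align}
Together with Eq.~(\ref{Eq:Peak}), this shows that $K=2$ if and only if $w(1)\leq2$.
The threshold is $\sigma\approx1.253$.

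\section{Application to Gaussian phase diffusion}\label{Sec:Gauss}
We now prove our main result.

{\it For every $\sigma>0$ and $0<\zeta<1$, the SN of $\varrho_\sigma$ obeys}
\begin{align}\label{Eq:MainUpper}
	K\leq2\lceil\sigma^{-2}\rceil+6.
\end{align}
{\it There is an absolute constant $\sigma_0>0$ such that, for $\sigma\leq\sigma_0$ and $1+9\sigma^2\leq\lambda\leq1/(4\sigma^2)$,}
\begin{align}\label{Eq:MainSharp}
	\left|K_\lambda-\frac{2\ln2}{\sigma^2}\right|\leq6\left(\frac{\ln\sigma^{-2}}{\sigma}\right)^{2/3}.
\end{align}
{\it Since $K\geq K_\lambda$, it follows that $2\ln2-o(1)\leq\sigma^2K\leq2+o(1)$ as $\sigma\to0$.}

Throughout, we write $s=\sigma^2$ and continue $w$ to $z=e^{y+i\varphi}$, with $|\varphi|\leq\pi$.
Poisson summation gives $w=\sqrt{2\pi/s}\sum_{l\in\mathbb Z}\exp[(y+i\varphi+2\pi il)^2/2s]$.
Relative to the term $l=0$, the sum of the moduli is at most $2+2\sum_{l\geq1}e^{-2\pi^2l^2/s}$.
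For $s\leq2$ we thus have
\begin{align}
	|w(e^{y+i\varphi})|&\leq3\sqrt{2\pi/s}\;e^{(y^2-\varphi^2)/2s},\label{Eq:wUp}\\
	w(e^{i\varphi})&\geq\sqrt{2\pi/s}\;e^{-\varphi^2/2s}.\label{Eq:wLow}
\end{align}

\subsection{An exact non-negative quasiprobability}
For $s\geq2$, the last example gives $K=2$.
Let $s<2$, and define
\begin{align}
	m=\lceil1/s\rceil+2,\quad b=\frac{(1+z)^2}{4z},\quad G=b^m.
\end{align}
On the unit circle, $b=\cos^2(\varphi/2)$ and $G=|(1+z)/2|^{2m}$.
Expand $w/G=\sum_nr_nz^n$ in the region $|z|>1$; the coefficients are real.
Put $r=\sum_{n\geq m}r_nz^n$, which is an entire function, and $R=\sum_{n\geq m}|r_n|$.

The Laurent series of $w-Gr$ contains only powers below $2m$, and that of $G(z)r(1/z)$ contains no positive powers.
On the circle, the real function $Q=w-G(r+r^\ast)$ is therefore a trigonometric polynomial of degree below $2m$.
We obtain the identity
\begin{align}\label{Eq:Exact}
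	w=(Q-2RG)+\sum_{n\geq m}|r_n|\,G\,|1+{\rm sgn}(r_n)z^n|^2.
\end{align}
Each term of the sum is the squared modulus of a $(2m+2)$-sparse polynomial.
The first bracket is at least $w-4RG$.
If $4RG\leq w$, it is the squared modulus of a polynomial with at most $2m$ terms, and Eq.~(\ref{Eq:MainUpper}) follows.

We first estimate $R$.
On $|z|=5$, we have $5|b|=\frac52(2.6+\cos\varphi)\geq4$ and
\begin{align}
	\ln\frac9{5|b|}\leq\frac{1-\cos\varphi}{2.6+\cos\varphi}\leq\frac{\varphi^2}2.
\end{align}
Hence $(5|b|)^{-m}\leq\frac1{16}9^{-1/s}e^{\varphi^2/2s}$.
Cauchy's estimate, Eq.~(\ref{Eq:wUp}), and $\ln9-\frac12\ln^25>0.9$ now give
\begin{align}
	R\leq\frac54\max_{|z|=5}\frac{|w|}{(5|b|)^m}\leq\frac{15}{64}\sqrt{\frac{2\pi}s}\,e^{-0.9/s}.
\end{align}

Next we estimate $G$ on the unit circle.
With $x=|\varphi|/2$, we have $\varphi^2/2+\ln b=2x^2+2\ln\cos x$.
This function is maximal at the root $x_0\in(1,1.17)$ of $\tan x=2x$.
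Its value there is $2x_0^2-\ln(1+4x_0^2)<0.9$.
By Eq.~(\ref{Eq:wLow}),
\begin{align}
	G\leq b^{1/s}\leq\sqrt{\frac s{2\pi}}\,e^{0.9/s}\,w.
\end{align}
Thus $4RG\leq\frac{15}{16}w$, which proves Eq.~(\ref{Eq:MainUpper}).

\subsection{Factorization of the phase density}
Jacobi's triple product reads $w(z)=D(z)D(1/z)$, with
\begin{align}\label{Eq:Jacobi}
	D(z)=C\prod_{j\geq0}(1+x_jz),\quad x_j=e^{-(j+1/2)s},
\end{align}
and a constant $C>0$.
The function $D$ has no zeros in $|z|\leq1$, and $w=|D|^2$ on the circle.
The quotient $E(z)=D(z)/D(1/z)$ is analytic for $|z|>x_0$, where $x_0=e^{-s/2}$ from now on.
We set $k_\ast=2\ln2/s$ and show that, for $y\geq0$,
\begin{align}
	\ln|E|&\leq y\left(k_\ast+1+\frac{y^2}{12s}\right)&&\text{for all }\varphi,\label{Eq:EUp}\\
	\ln|E|&\geq y\left(k_\ast-1-\frac{\varphi^2}{2s}\right)&&\text{for }|\varphi|\leq\frac\pi2.\label{Eq:ELow}
\end{align}

For $|\varphi|\leq\pi/2$, consider
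\begin{align}
	h(t)=\ln|1+e^{t+i\varphi}|=\frac t2+\frac12\ln(2\cosh t+2\cos\varphi).
\end{align}
Its derivative increases from $0$ to $1$, and $h(-\infty)=0$.
Comparison with integrals shows that $\sum_{j\geq0}h'(t-(j+\frac12)s)$ lies between $h(t-s/2)/s$ and $h(t+s/2)/s$.
It therefore differs from $h(t)/s$ by at most $1/2$.
The integral of this sum over $[-y,y]$ is $\ln|E|$, so
\begin{align}
	\left|\ln|E|-\frac1{2s}\int_{-y}^y\ln(2\cosh t+2\cos\varphi)\,dt\right|\leq y.
\end{align}
The integrand is at least $2\ln2-\varphi^2/2$, which gives Eq.~(\ref{Eq:ELow}).
For $\varphi=0$ it is at most $2\ln2+t^2/4$, which gives Eq.~(\ref{Eq:EUp}) at $\varphi=0$.

Finally, each factor of $|E|^2$ has the form
\begin{align}
	\frac{1+A^2+2A\cos\varphi}{1+B^2+2B\cos\varphi},\quad A=x_je^y,\quad B=x_je^{-y}.
\end{align}
Since $(A-B)(1-AB)\geq0$, it is largest at $\varphi=0$.
This extends Eq.~(\ref{Eq:EUp}) to all $\varphi$.

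In the next two subsections, $s$ is smaller than a suitable absolute constant, and
\begin{align}
	\beta=[s\ln(1/s)]^{1/3}.
\end{align}
Then $e^{-\beta^3/s}=s$, and the right-hand side of Eq.~(\ref{Eq:MainSharp}) equals $6\beta^2/s$.

\subsection{Sufficient Schmidt rank}
Let $k\geq k_\ast+1+2\beta^2/s$.
We approximate $w$ by a polynomial, using a contraction argument of the type introduced by Baxter~\cite{Baxter}.
For functions on the circle, let $\|\cdot\|$ be the sum of the moduli of the Fourier coefficients.
Let $\Pi$ retain the non-negative powers of $z$.

By Eq.~(\ref{Eq:EUp}), $|z^{-k}E|\leq s^{23/12}$ on $|z|=e^\beta$.
Cauchy's estimate yields
\begin{align}
	\|\Pi(z^{-lk}E^l)\|\leq\frac{s^{23/12}}{1-e^{-\beta}}\leq s,\quad l=1,2.
\end{align}
For $\xi=\Pi\xi$ with $\|\xi\|<\infty$, consider the equation
\begin{align}\label{Eq:Fixed}
	\xi=\Pi(z^{-k}E)-\Pi(z^{-2k}E^2\xi^\ast).
\end{align}
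As $\xi^\ast$ has no positive powers, the last term has norm at most $\|\Pi(z^{-2k}E^2)\|\,\|\xi\|\leq s\|\xi\|$.
The right-hand side is thus a contraction, and there is a solution with $\|\xi\|\leq2s$.

Define the real function
\begin{align}
	F=w-z^kD^{\ast2}\xi-z^{-k}D^2\xi^\ast.
\end{align}
Equation~(\ref{Eq:Fixed}) states that $z^{-k}F/D^{\ast2}$ has only negative powers.
Since $D^{\ast2}$ has no positive powers, $F$ has only powers below $k$.
Being real, it is a trigonometric polynomial of degree below $k$.
Moreover, $|F-w|\leq4sw$.

The Fej\'er-Riesz theorem and Eq.~(\ref{Eq:Ensemble}) show that $\tilde\rho=\rho[F]/(1-4s)$ belongs to $\mathcal S_k$.
It satisfies Eq.~(\ref{Eq:Relative}) with $\lambda=(1+4s)/(1-4s)\leq1+9s$.
This proves the upper half of Eq.~(\ref{Eq:MainSharp}).

\subsection{Necessary Schmidt rank}
Let $k\leq k_\ast-6\beta^2/s$.
We show in three steps that $K_\lambda>k$ for all $\lambda\leq1/(4s)$.

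\paragraph*{(i) Consecutive powers.}
We claim that every polynomial $f$ of degree below $k$ obeys
\begin{align}\label{Eq:Consecutive}
	\langle|f|^2\rangle\leq2s^2\langle|f|^2/w\rangle.
\end{align}
Normalize $f$ such that $\langle|f|^2/w\rangle=1$.
Put $\tilde f(z)=z^{k-1}f(1/z^\ast)^\ast$, $u=f/D$, and $v=\tilde f/D$.
Both $u$ and $v$ are analytic in the closed unit disk, with $\langle|u|^2\rangle=\langle|v|^2\rangle=1$.
By the Cauchy-Schwarz inequality, their squared moduli are at most $1/(1-|z|^2)$ inside the disk.
Outside the disk we use the identity
\begin{align}
	u(z)=z^{k-1}\,v(1/z^\ast)^\ast/E(z).
\end{align}
For $y>0$ and $|\varphi|\leq2\beta$, Eq.~(\ref{Eq:ELow}) gives $\ln|z^{k-1}/E|\leq-4y\beta^2/s$.
We also have $1-e^{-2|y|}\geq|y|$ for $|y|\leq1/2$.
Therefore, for $0<|y|\leq\beta$ and $|\varphi|\leq2\beta$,
\begin{align}\label{Eq:Subharmonic}
	\ln|u(e^{y+i\varphi})|^2\leq-\ln|y|-\frac{8\beta^2}s\max\{y,0\}.
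\end{align}

The poles of $u$ lie on the negative real axis, so the left-hand side is subharmonic in this rectangle.
We average it over the circle of radius $\beta$ centered at $(0,\varphi_0)$, where $|\varphi_0|\leq\beta$.
The averages of $-\ln|y|$ and $\max\{y,0\}$ are $\ln(2/\beta)$ and $\beta/\pi$, respectively.
Hence
\begin{align}
	|u(e^{i\varphi_0})|^2\leq\frac2\beta\,s^{8/\pi}\leq s^2.
\end{align}
On the remaining arc $|\varphi|\geq\beta$, Eq.~(\ref{Eq:wUp}) gives $w\leq3\sqrt{2\pi/s}\,e^{-\beta^2/2s}\leq s^2$.
Thus $\langle w|u|^2\rangle\leq s^2\langle w\rangle+s^2\langle|u|^2\rangle=2s^2$, which is Eq.~(\ref{Eq:Consecutive}).

\paragraph*{(ii) Arbitrary powers.}
A decomposition of the state may involve widely separated photon numbers, so we must allow gaps between the powers.
An analogous comparison with consecutive supports occurs in super-resolution~\cite{Demanet}.
Here it follows from total positivity~\cite{Karlin}.

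Let $M$ be the real symmetric Toeplitz matrix whose symbol is
\begin{align}
	\frac1{w(-z)}=\frac1{C^2}\prod_{j\geq0}\frac1{(1-x_jz)(1-x_j/z)}.
\end{align}
It is positive definite, and $\langle|f|^2/w\rangle=g^\dagger Mg$ for $g_n=(-1)^nf_n$.
Each elementary factor corresponds to a triangular matrix of ones, rescaled by positive diagonal matrices.
All minors of such a matrix are non-negative.
By the Cauchy-Binet formula and passage to the limit, the same holds for $M$.

For a finite set $S\subset\mathbb Z$ containing $0$, let $V(S)$ be the minimum of $g^\dagger Mg$ over vectors supported in $S$ with $g_0=1$.
Suppose that $0<n<n'$, with $n'\in S$ and $n\notin S$.
We show that replacing $n'$ by $n$ does not increase $V$.

Let $S'=S\setminus\{0,n'\}$.
In the principal submatrix of $M$ on $S'\cup\{0,n,n'\}$, take the Schur complement $\Gamma$ of the block $S'$.
It is positive definite, and
\begin{align}\label{Eq:Schur}
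	V(S'\cup\{0,l\})=\Gamma_{00}-\Gamma_{0l}^2/\Gamma_{ll},\quad l=n,n'.
\end{align}
The minors of $\Gamma$ are minors of $M$ bordered by $S'$, divided by $\det M_{S'}>0$.
Sorting their rows and columns produces the sign $\epsilon_l=(-1)^{\#\{j\in S':\,j>l\}}$ for each index $l$.
So all minors of $(\epsilon_l\epsilon_{l'}\Gamma_{ll'})$ are non-negative.
The minor with rows $(0,n)$ and columns $(n,n')$ gives
\begin{align}
	|\Gamma_{0n'}|\,\Gamma_{nn}\leq|\Gamma_{0n}|\,|\Gamma_{nn'}|\leq|\Gamma_{0n}|\sqrt{\Gamma_{nn}\Gamma_{n'n'}}.
\end{align}
By Eq.~(\ref{Eq:Schur}), this proves the claim.
Negative indices are treated by reflection.

Finitely many such replacements turn $S$ into an interval of the same size that contains $0$.
For $|S|\leq k$, Eq.~(\ref{Eq:Consecutive}) then gives $V(S)\geq1/(2s^2)$.
By translation invariance, every coefficient of a $k$-sparse $f$ obeys $|f_n|^2\leq2s^2\langle|f|^2/w\rangle$.
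Summing over the coefficients and using $2ks^2<3s$, we find
\begin{align}\label{Eq:Witness}
	\langle|f|^2\rangle\leq3s\,\langle|f|^2/w\rangle
\end{align}
for all $k$-sparse $f$.

\paragraph*{(iii) Conclusion.}
Assume that $K_\lambda\leq k$.
Applying Eq.~(\ref{Eq:Witness}) to the polynomials in Eq.~(\ref{Eq:Fejer}) yields
\begin{align}
	1=\langle w_N\rangle\leq3s\lambda\,\langle w_N/w\rangle.
\end{align}
The right-hand side tends to $3s\lambda\leq3/4$ as $N\to\infty$, which is a contradiction.
This completes the proof of Eq.~(\ref{Eq:MainSharp}).

\subsection{Comparison with earlier results}
Reference~\cite{SV12} considers $\zeta=0.62$ and $\sigma=0.5,2,5$.
Our formulas give $6\leq K\leq14$ for $\sigma=0.5$, and $K=2$ in the other two cases.

For $\sigma=2$, the two-qubit distribution of that work has total negative weight $0.1226$.
The optimum for the same truncation is $2\rho_{0,1}\approx0.1033$.
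For $\sigma=5$, a weight of $-3.786\times10^{-2}$ is reported in the two-qutrit subspace.
Equation~(\ref{Eq:N1}) shows that a total negative weight of $4.6\times10^{-6}$ suffices for the entire state.
The reported enhancement by a factor $2\times10^4$ is thus a feature of that particular expansion.
The minimal negativity exceeds its two-qubit value only by a factor of about $1/(1-\zeta^2)\approx1.6$.

The partial transpose gives the bound $K\geq\|\varrho_\sigma^{T_B}\|_1$~\cite{Eltschka}; see also Ref.~\cite{Liu}.
Here this norm equals $1+\mathcal N_1$, which is at most $w(1)\sim\sqrt{2\pi}/\sigma$.
The true SN is of the order of the square of this value.
Likewise, $\log_2K$ is asymptotically twice the quantum capacity of the dephasing channel, which equals $\langle w\log_2w\rangle\sim\log_2(1/\sigma)$~\cite{LamiWilde}.

Equation~(\ref{Eq:Nk}) explains why the highest ranks are difficult to certify.
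It gives $\mathcal N_k\leq4\sum_{j\geq k}e^{-\sigma^2j^2/2}$, so the negativities are extremely small for $k\gg1/\sigma$, although they stay nonzero for all $k<K$.
The scale $1/\sigma^2$ applies to exact representations and to relative errors.
A fixed additive error permits a much smaller rank.

\section{Summary and conclusions}\label{Sec:Summary}
We have obtained quasiprobabilities of every Schmidt rank for the untruncated, dephased two-mode squeezed vacuum.
The product-state distribution has minimal negativity.
For arbitrary phase noise, the rank at which the negativities vanish is a property of the phase distribution alone.
For smooth distributions, it is finite exactly when there is no zero of infinite order.

Gaussian diffusion of any strength limits the SN of every input state to $2\lceil\sigma^{-2}\rceil+6$.
A squeezed vacuum attains this order, however weak its squeezing.
For a fixed relative error, the necessary and sufficient rank is asymptotically $2\ln2/\sigma^2$.

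Two questions remain open.
For the exact SN, we have confined the leading constant to the interval $[2\ln2,2]$ but have not determined it.
For $2\leq k<K$, we have bounded the minimal negativity but have not computed it.

\end{document}
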